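\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\mathcal{H}om}
\newcommand{\dR}{\mathrm{dR}}
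\newcommand{\cris}{\mathrm{cris}}

\begin{document}

\title{F-injectivity and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du Bois singularities are conjectured to have dense F-injective type. We prove this over $\Qb$, in every dimension, for equisingular families whose monodromy satisfies a weak rigidity condition. In codimension two, and without isotrivial factors, we determine when almost all reductions are F-injective.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a Noetherian local ring of prime characteristic $p$. It is \emph{F-injective} if Frobenius acts injectively on every $H^i_\fm(R)$. Enescu \cite{En} proved that an Artinian module with injective Frobenius action is F-stable in the sense of Fedder and Watanabe \cite{FW} exactly when its stable part in the sense of Hartshorne and Speiser \cite{HS} is nonzero. He also showed that F-injectivity can be lost when an imperfect field $k$ is enlarged. The reason is that over such a field an injective $p$-linear map can have a singular matrix.

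In characteristic zero, the expected counterpart of F-injectivity is the Du Bois condition. Schwede \cite{Sc} proved that a variety of dense F-injective type is Du Bois. The converse is open.

\begin{Conj}\label{conj}
A variety with Du Bois singularities has dense F-injective type.
\end{Conj}

Bhatt, Schwede and Takagi \cite{BST} showed that Conjecture~\ref{conj}, taken for all varieties, is equivalent to the weak ordinarity conjecture of Musta\c t\u a and Srinivas \cite{MS}. The latter asks for invertible Hasse--Witt matrices at infinitely many primes, and it is not known even for curves. Related comparisons between Frobenius and the Hodge filtration appear in \cite{ST,DW}.

Our goal is to prove Conjecture~\ref{conj} for a large class of non-isolated singularities without proving that anything is ordinary. Modulo $p$, the singular locus has an imperfect function field. We show that the variation of the singularity along this locus forces Frobenius to be injective, even if every Hasse--Witt matrix in the family is singular.

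We need some notation. Varieties of characteristic zero are defined over $\Qb\subset\C$. We write $X_\fp$ for the reduction of a model of $X$ at a prime $\fp$ of a number field $L$. Then $X$ has \emph{dense} (respectively \emph{open}) \emph{F-injective type} if $X_\fp$ is F-injective for infinitely many (respectively almost all) $\fp$.

\begin{Def}
A normal variety $X$ is \emph{equisingular along} a smooth irreducible closed subvariety $S$ if there is a projective resolution $\pi:Y\to X$ with the following properties. It is an isomorphism over $X\setminus S$, the preimage $E=\pi^{-1}(S)_{\rm red}$ is a simple normal crossing divisor, and all intersections of components of $E$ are smooth over $S$.
\end{Def}

Every normal variety has this form near the generic point of each component of its singular locus. Let $E^{[a]}$ be the disjoint union of the intersections of $a+1$ distinct components of $E$. Let $H^i$ be the $i$th direct image on $S$ of the total complex of $\Omega^\bullet_{E^{[\bullet]}/S}$. This is a vector bundle with fibres $H^i(E_x)$. It carries the Gauss--Manin connection $\nabla$ and the Hodge filtration $\Fil$, and
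\[
\cE^i:=H^i/\Fil^1=R^i\pi_*\cO_E .
\]
The weight graded pieces of the $H^i$ are the variations of Hodge structure
\[
G^{a,b}=H^a\big(H^b_{\dR}(E^{[\bullet]}/S)\big),\qquad a+b=i .
\]
Let $T^i\subseteq H^i$ be the transcendental part. By this we mean the flat subbundle killed by pullback along all $S$-morphisms $Z\to E^{[0]}$, where $Z$ is smooth and projective of relative dimension less than $i$ over a dense open subset of $S$. In particular $T^1=H^1$.

\begin{Def}
If $G$ is one of these bundles, or a flat subbundle of one, let $U(G)$ be the largest flat subbundle of $G$ contained in $\Fil^1$. We call $G^{a,b}$ \emph{weakly rigid} if $U(G^{a,b})$ is a sum (possibly empty) of isotypic components of the complex monodromy representation.
\end{Def}

This holds if the monodromy representation is irreducible or multiplicity free. More generally it holds if the variation is rigid, meaning that its flat endomorphisms have type $(0,0)$. Indeed, $U$ is then stable under all flat endomorphisms. Our main result is the following.

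\begin{Thm}\label{main}
Let $X$ be Du Bois and equisingular along $S$.
\begin{enumerate}
\item If every $G^{a,b}$ is weakly rigid, then $X$ has dense F-injective type. More precisely, for a suitable number field $L$, the reduction $X_\fp$ is F-injective for almost all primes $\fp$ of $L$ of degree one.
\item If $U(T^i)=0$ for all $i\ge1$, then $X$ has open F-injective type.
\end{enumerate}
\end{Thm}

In codimension two the second statement has a converse.

\begin{Thm}\label{codimtwo}
Let $X$ be Du Bois and equisingular along a subvariety $S$ of codimension two. Assume that the Jacobian of $E^{[0]}/S$ has no isotrivial factor. Then $X$ has open F-injective type if and only if $U(H^1)=0$.
\end{Thm}

We stress that Conjecture~\ref{conj} is not settled here. Theorem~\ref{main} gives nothing new for isolated singularities or constant families, where ordinarity cannot be avoided. It also does not treat points at which the singularity type jumps.

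On the other hand, its conclusion does not come from hidden ordinarity. In Section~\ref{examples} we write down normal threefolds over $\Q$ which are F-injective modulo every large prime, although for a set of primes of density close to one none of their exceptional curves is ordinary. At these primes F-injectivity is destroyed by inseparable base change and by general hyperplane sections, and local cohomology has infinitely many F-invariant submodules. Failures of these kinds were known for rings constructed one prime at a time. See \cite{En,QSS,DPS} for base change, \cite{SZ,PS} for hyperplane sections, and \cite{EH,Ch} for invariant submodules. Here they occur for one fixed variety in arbitrarily large characteristic.

Several ideas are borrowed. The use of horizontal sections together with the Hodge filtration goes back to Katz \cite{Ka72}. The closest argument known to us is Ogus' bound on the vanishing order of the Hasse invariant of a Calabi--Yau family \cite{Og}. The passage from $X$ to $E$ follows \cite{Ha98,BST,ST}. In Proposition~\ref{proj}, a class is moved between fibres by Deligne's Principle B, in the manner of Blasius \cite{Bl}. Section~\ref{conn} contains the results on Frobenius actions. Theorem~\ref{main} is proved in Section~\ref{red}, and Theorem~\ref{codimtwo} in Section~\ref{two}.

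We close the introduction with the facts from Hodge theory that we use \cite{De70,De2,De3}. Let $Z\to S$ be smooth and projective.
\begin{itemize}
\item The cohomology local systems of $Z/S$ are semisimple, and their flat subbundles and flat morphisms are algebraic.
\item If $W$ is a smooth compactification of $Z$, then $H^b(W)$ surjects onto the monodromy invariants of $H^b(Z_x)$.
\item The algebra of flat endomorphisms carries a Hodge structure. Its centre has type $(0,0)$, since a connected group of automorphisms acts trivially on the centre of a semisimple algebra. Hence the isotypic projectors preserve $\Fil$.
\item For the fibres $E_x$, the Hodge spectral sequence degenerates at $E_1$. The weight spectral sequence degenerates at $E_2$, and its differentials are strict for $\Fil$.
\end{itemize}

All data are spread out over a ring $\cO_L[1/M]$. We enlarge $L$ and $M$ without comment, so that the finitely many sheaves, kernels and cokernels under consideration commute with reduction, and so that vector bundles on $S$ remain vector bundles.

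\section{Frobenius actions and connections}\label{conn}

Let $B$ be a smooth variety over a perfect field of characteristic $p$. Let $\cE$ be a vector bundle on $B$ with a Frobenius action, that is, a $p$-linear map $F:\cE\to\cE$.

\begin{Def}
Let $x\in B$ be a point with maximal ideal $\fn$. We say that $F$ is \emph{injective at $x$} if $F(\alpha)\notin\fn^{[p]}\cE_x$ for every $\alpha\in\cE_x\setminus\fn\cE_x$.
\end{Def}

This says that the map of vector bundles $\cE\to F_*\cE$ is injective on the fibre at $x$, or equivalently that its dual is surjective at $x$. So the condition is open, and it is preserved by extensions of bundles with Frobenius action. At the generic point it is injectivity in the usual sense.

\begin{Prop}\label{key}
Let $(H,\nabla)$ be a vector bundle with connection on $B$. Let $q:H\to\cE$ be linear and $\varphi:\cE\to H$ be $p$-linear, with $q\varphi=F$ and $\nabla\varphi=0$. Assume that $\varphi$ is injective on the fibre at each closed point. Let $H'\subseteq H$ be a $\nabla$-stable subbundle containing the image of $\varphi$. Suppose that $H'^\vee$ is locally generated by the iterated covariant derivatives of the functionals $\lambda q|_{H'}$, with $\lambda\in\cE^\vee$.

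Then $F$ is injective at every point of $B$.
\end{Prop}

\begin{proof}
It is enough to consider a closed point $x$. Suppose that $\alpha\notin\fn\cE_x$ and $F(\alpha)\in\fn^{[p]}\cE_x$, and put $h=\varphi(\alpha)\in H'_x$. Consider the module
\[
N=\{\mu\in H'^\vee_x:\ \mu(h)\in\fn^{[p]}\}.
\]
It contains every $\lambda q|_{H'}$, because $q(h)=F(\alpha)$. Since $h$ is horizontal, we have $(\nabla_\partial\mu)(h)=\partial(\mu(h))$ for each derivation $\partial$. Derivations preserve $\fn^{[p]}$, so $N$ is stable under $\nabla$. Hence $N=H'^\vee_x$, and $h\in\fn^{[p]}H'_x$. This contradicts the injectivity of $\varphi$ on the fibre at $x$.
\end{proof}

We now return to an equisingular variety $X$. Let $H$ be one of the bundles $H^i$ or $G^{a,b}$, and let $q:H\to\cE=H/\Fil^1$ be the projection. For $H=G^{a,b}$, strictness identifies $\cE$ with
\[
\cE^{a,b}=H^a\big(R^b\pi_*\cO_{E^{[\bullet]}}\big).
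\]

\begin{Lem}\label{gen}
Let $H'\subseteq H$ be a flat subbundle with $U(H')=0$. Then the generation hypothesis of Proposition~\ref{key} holds on $S_\fp$ for almost all $\fp$.
\end{Lem}

\begin{proof}
In characteristic zero, the iterated derivatives of the $\lambda q|_{H'}$ generate a $\nabla$-stable coherent subsheaf of $H'^\vee$. Such a subsheaf is a subbundle. Its annihilator is the largest flat subbundle of $H'$ in $\ker q$, which is $U(H')=0$. So finitely many of these derivatives generate $H'^\vee$ on each member of a finite affine cover of $S$. The same ones generate modulo almost all $\fp$.
\end{proof}

Modulo $\fp$, the $p$th power of a function on $E^{[a]}$ is a closed $0$-form. Thus $u\mapsto u^p$ is a morphism of complexes $\cO_{E^{[\bullet]}}\to\Omega^\bullet_{E^{[\bullet]}/S}$. It induces $p$-linear maps
\[
\varphi:\cE^i\to H^i,\qquad \varphi:\cE^{a,b}\to G^{a,b},
\]
and $q\varphi$ is the natural Frobenius action $F$. We use the same notation for any smooth projective family. The map $\varphi$ commutes with pullback.

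\begin{Lem}\label{phi}
For almost all $\fp$, the two maps above satisfy $\nabla\varphi=0$ and are injective on the fibre at each closed point. Moreover, $\cE^i$ has a filtration by $F$-invariant subbundles with quotients $\cE^{a,b}$, $a+b=i$.
\end{Lem}

\begin{proof}
The map $u\mapsto u^p$ factors through the absolute de Rham complex. The Gauss--Manin connection is the obstruction to lifting a class to that complex modulo $\Omega^2_S$. Hence $\nabla\varphi=0$.

For a finitely filtered complex $C$ of vector spaces, we have $\dim H^*(C)\le\dim H^*(\operatorname{gr}C)$. Equality means that the spectral sequence degenerates. In that case the cohomology of each step of the filtration injects into $H^*(C)$.

Let $x\in S_\fp$ be a closed point. The de Rham complex of each $E_x^{[a]}$ has the Hodge filtration, and also the conjugate filtration by the truncations $\tau_{\le c}$. By the Cartier isomorphism, the two associated graded objects agree up to a Frobenius twist, functorially in $E_x^{[a]}$.

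Take $C=R\Gamma(\Omega^\bullet_{E_x^{[\bullet]}})$. Equality of dimensions holds for the Hodge filtration, because all dimensions are the same as in characteristic zero. So it holds for the conjugate filtration too. The first step of the conjugate filtration gives the map $\varphi:\cE^i(x)\to H^i(x)$, which is therefore injective.

The same argument shows that both spectral sequences degenerate for each $E_x^{[a]}$. So the complex $C=H^b_{\dR}(E_x^{[\bullet]})$ again has two filtrations whose graded complexes agree up to a twist. Equality holds for the Hodge filtration, by strictness in characteristic zero. Hence it holds for the conjugate filtration, and $\varphi:\cE^{a,b}(x)\to G^{a,b}(x)$ is injective.

Finally, the Mayer--Vietoris spectral sequence with $E_2$-terms $\cE^{a,b}$ converges to $\cE^{a+b}$ and is compatible with Frobenius. Its terms are locally free, and a comparison of ranks with characteristic zero shows that it degenerates.
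\end{proof}

The next result makes the isotypic projectors behave like algebraic correspondences at enough primes. It does not require the Hodge conjecture.

\begin{Prop}\label{proj}
Let $Z\to S$ be smooth and projective of pure relative dimension $n$. There is a number field $L$ such that, for almost all primes $\fp$ of $L$ of degree one, every isotypic projector $e$ of every $H^b_{\dR}(Z/S)$ satisfies $e\varphi=\varphi e$ on $S_\fp$.
\end{Prop}

\begin{proof}
Let $W$ be a smooth projective compactification of $Z\times_SZ$, and choose a point $x_0\in S$. Spread out over $\cO_K[1/M]$, for a number field $K$, so that $W$ is smooth and proper and $x_0$ is a section of $S$.

By the K\"unneth formula and Poincar\'e duality, $H^{2n}(Z_{x_0}\times Z_{x_0})(n)$ is the algebra of degree preserving endomorphisms of $H^*(Z_{x_0})$. Let $\cA$ be the image of $H^{2n}(W)(n)$ in this algebra, and let $\cZ$ be the centre of $\cA$. These have Betti, $\ell$-adic and de Rham versions. By the invariant cycle theorem, $\cA$ is the algebra of degree preserving flat endomorphisms. The isotypic projectors therefore lie in $\cZ_{\dR}\otimes\Qb$.

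\emph{Step 1.} The absolute Galois group of $K$ acts on $\cA_\ell$ by algebra automorphisms. So it acts on $\cZ_\ell\otimes\Qb_\ell\cong\Qb_\ell^{\,r}$ by permuting the $r$ factors, and $r$ does not depend on $\ell$. This action is unramified at the primes not dividing $M\ell$. At a prime dividing $\ell$ but not $M$, the representation $\cZ_\ell$ is crystalline and has finite image, so it is unramified there as well.

Thus the fields cut out by the various $\cZ_\ell$ have degree at most $r!$ over $K$ and are unramified outside $M$. By the Hermite--Minkowski theorem there are finitely many of them. Let $L$ contain all of them, and also the fields of definition of the isotypic projectors.

\emph{Step 2.} Let $\fp\nmid M$ be a prime with $L_\fp=\Q_p$. The crystalline comparison isomorphism is functorial and compatible with cup products and Poincar\'e duality \cite{Fa}. It therefore identifies the algebras $\cA_p\otimes B_{\cris}$ and $\cA_{\dR}\otimes B_{\cris}$, and hence their centres. Since $\cZ_p$ is a trivial representation of the Galois group of $L_\fp$, the crystalline Frobenius is the identity on $\cZ_{\dR}\otimes\Q_p$.

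Choose $c\in H^{2n}_{\dR}(W)$ mapping to $e$, and let $\Phi$ denote the crystalline Frobenius. We have shown that $p^{-n}\Phi(c)-c$ restricts to zero over $x_0$. This class defines a horizontal section on the geometrically connected variety $S_{\Q_p}$. So it restricts to zero over every point.

\emph{Step 3.} A closed point $x\in S_\fp$ lifts to a point $\tilde x$ with values in the Witt vectors of its residue field. Restriction from $W$ to $Z_{\tilde x}\times Z_{\tilde x}$ commutes with $\Phi$. By Step 2, $e$ commutes with $\Phi$ on $H^b_{\dR}(Z_{\tilde x})[1/p]$. After we discard finitely many $\fp$, the module $H^b_{\dR}(Z_{\tilde x})$ is free, is preserved by $e$, and reduces to $H^b_{\dR}(Z_x)$.

Frobenius kills forms of positive degree, so $\Phi$ reduces to $\varphi q$. Since $e$ commutes with the surjection $q$, we get $e\varphi=\varphi e$ on the fibre at $x$. This holds for all closed points of the reduced scheme $S_\fp$, and so it holds identically.
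\end{proof}

\section{F-injective reductions}\label{red}

Let $X$ be Du Bois and equisingular along $S$, and put $d=\dim X$ and $m=\dim S$. We will use the following known result.

\begin{Thm}[Hara \cite{Ha98,Ha01}; Mehta--Srinivas \cite{MeS}]\label{hara}
Let $\pi:Y\to X$ be a resolution of a normal variety of characteristic zero. For almost all $\fp$, the reduction of $\pi_*\omega_Y$ is the parameter test submodule of $\omega_{X_\fp}$. In particular, the trace of Frobenius $F_*\pi_*\omega_{Y_\fp}\to\pi_*\omega_{Y_\fp}$ is surjective.
\end{Thm}

\begin{Prop}\label{criterion}
For almost all $\fp$ and all $x\in S_\fp$, the ring $\cO_{X_\fp,x}$ is F-injective if and only if the Frobenius action on $\cE^i$ is injective at $x$ for every $i\ge1$.
\end{Prop}

\begin{proof}
The varieties $X$, $Y$, $S$ and $E$ are Du Bois. The blow-up triangle for the Du Bois complex \cite{DB} therefore reads
\[
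\cO_X\to R\pi_*\cO_Y\oplus\cO_S\to R\pi_*\cO_E\xrightarrow{+1}.
\]
It gives $R^i\pi_*\cO_Y\cong\cE^i$ for $i\ge1$. These sheaves vanish for $i>d-m-1$. We also have $R\pi_*\omega_Y=\pi_*\omega_Y$, by Grauert--Riemenschneider vanishing. All of this persists modulo almost all $\fp$. We pass to such a reduction and omit the subscript.

Let $Q=\tau_{\ge1}R\pi_*\cO_Y$. Frobenius maps the triangle
\[
\cO_X\to R\pi_*\cO_Y\to Q\xrightarrow{+1}
\]
to its direct image under $F$. Apply Grothendieck duality $D$. The middle term becomes $\pi_*\omega_Y[d]$. Each $\cE^i$ is locally free on $S$, so the only cohomology sheaves of $DQ$ are
\[
h^{-m-i}(DQ)=\Hom_S(\cE^i,\omega_S),\qquad 1\le i\le d-m-1 .
\]
With the convention that the terms with $i\le0$ are omitted, we obtain
\begin{equation}\label{seq}
\begin{gathered}
h^{-j}(\omega_X^\bullet)\cong\Hom_S(\cE^{j-m-1},\omega_S)\quad (j<d),\\
0\to\pi_*\omega_Y\to\omega_X\to\Hom_S(\cE^{d-m-1},\omega_S)\to0 .
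\end{gathered}
\end{equation}
The same computation applies to the direct image of the triangle. So the trace of Frobenius on $h^{-j}(\omega_X^\bullet)$ induces on the right-hand terms the maps
\begin{equation}\label{dual}
\Hom_S(F_*\cE^i,\omega_S)\to\Hom_S(\cE^i,\omega_S)
\end{equation}
dual to the Frobenius actions on the $\cE^i$.

By local duality, $\cO_{X,x}$ is F-injective exactly when the trace is surjective at $x$ on every $h^{-j}(\omega_X^\bullet)$. By Theorem~\ref{hara} and \eqref{seq}, this happens exactly when every map \eqref{dual} is surjective at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Outside $S_\fp$ the variety $X_\fp$ is smooth. By Proposition~\ref{criterion}, we must show that $F$ is injective at all points on each $\cE^i$ with $i\ge1$.

(1) By Lemma~\ref{phi}, it suffices to treat each $\cE^{a,b}$. Choose one field $L$ for which Proposition~\ref{proj} holds for all the families $E^{[a]}\to S$. Let $\fp$ be a sufficiently large prime of $L$ of degree one, and put $G=G^{a,b}$.

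Let $\mathcal V$ be the set of irreducible local systems occurring in $U(G)$. On each $H^b_{\dR}(E^{[c]}/S)$, let $e$ be the sum of the isotypic projectors belonging to $\mathcal V$. These operators commute with the differentials of the complex $H^b_{\dR}(E^{[\bullet]}/S)$, which are flat. Hence they induce a flat projector $e$ on $G$ which preserves $\Fil$. Modulo $\fp$ it commutes with $\varphi$, by Proposition~\ref{proj}.

Weak rigidity says that $eG=U(G)$. As $U(G)\subseteq\Fil^1$, the projector $e$ is zero on $\cE^{a,b}$. Thus $e\varphi=\varphi e=0$, and $\varphi$ takes values in $H'=(1-e)G$. In characteristic zero we have $U(H')\subseteq H'\cap U(G)=0$. Lemmas~\ref{gen} and \ref{phi} now show that Proposition~\ref{key} applies.

(2) Finitely many families $Z$ suffice to define $T^i$. Their disjoint union is smooth and projective over a dense open $S^\circ\subseteq S$, and over $S^\circ$ the bundle $T^i$ is the kernel of the pullback to $H^i_{\dR}(Z/S^\circ)$. The fibres of $Z$ have dimension less than $i$. So modulo $\fp$, every section $\alpha$ of $\cE^i$ pulls back to zero on $Z$, and therefore so does $\varphi(\alpha)$. Thus $\varphi(\alpha)$ lies in $T^i$ over $S^\circ_\fp$. It then lies in $T^i$ everywhere, because $H^i/T^i$ is locally free. Apply Proposition~\ref{key} with $H'=T^i$, using Lemmas~\ref{gen} and \ref{phi}.
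\end{proof}

We also obtain F-stable primes in the sense of \cite[Section 3]{En}.

\begin{Cor}
In either case of Theorem~\ref{main}, assume that the singularities of $X$ are not rational. For almost all the primes $\fp$ provided by the theorem, the local ring $R$ of $X_\fp$ at the generic point of $S_\fp$ is F-stable. Some local cohomology module of $\widehat R$ has nonzero stable part.
\end{Cor}

\begin{proof}
Some $\cE^i$ with $i\ge1$ is nonzero. Localize \eqref{seq} and take Matlis duals. This embeds the generic fibre of $\cE^i$ in the socle of $H^{i+1}_\fm(R)$, compatibly with Frobenius. Since $F$ is injective, all Frobenius iterates of a nonzero element of this subspace are nonzero elements of the socle. Hence $R$ is F-stable. The last assertion follows from \cite[Theorem 1.2]{En}.
\end{proof}

\section{Singularities in codimension two}\label{two}

Now assume that $S$ has codimension two, so that $E\to S$ is a family of nodal curves. Let $J$ be the Jacobian of $E^{[0]}/S$, and put
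\[
\bar H=H^1_{\dR}(E^{[0]}/S)=H^1_{\dR}(J/S),\qquad \bar\cE=\bar H/\Fil^1 .
\]
The identification is given \'etale locally by Abel--Jacobi maps, so it respects $\nabla$, $\Fil$ and $\varphi$. Let $\Gamma$ be the cokernel of $\pi_*\cO_{E^{[0]}}\to\pi_*\cO_{E^{[1]}}$. There are exact sequences
\begin{equation}\label{graph}
0\to\Gamma\to H^1\to\bar H\to0,\qquad 0\to\Gamma\to\cE^1\to\bar\cE\to0 .
\end{equation}
Since $\Gamma\cap\Fil^1=0$, the bundle $U(H^1)$ embeds in $\bar H$. When $\Gamma=0$, it is the unitary flat summand in Fujita's decomposition of the Hodge bundle. Its monodromy can be infinite \cite{CD}.

The tool for the converse is the $p$-curvature $\psi_\partial=\nabla_\partial^p-\nabla_{\partial^p}$.

\begin{Thm}[Katz {\cite[Theorem 3.2]{Ka72}}]\label{katz}
Over $S_\fp$, let $\bar P\subseteq\bar H$ be the subbundle spanned by $\varphi(\bar\cE)$. Then $\psi_\partial$ kills $\bar P$ and maps $\bar H$ into $\bar P$. Under the Cartier isomorphisms
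\[
\bar H/\bar P\cong F^*\Fil^1,\qquad \bar P\cong F^*\bar\cE,
\]
the induced map is, up to sign, the Frobenius pullback of the Kodaira--Spencer map $\theta_\partial:\Fil^1\to\bar\cE$.
\end{Thm}

\begin{Prop}\label{converse}
If $U(H^1)$ has infinite monodromy, then for infinitely many $\fp$ the variety $X_\fp$ is not F-injective at any point of $S_\fp$.
\end{Prop}

\begin{proof}
Being a flat subbundle of $\bar H$, the bundle $U(H^1)$ is semisimple. Choose an irreducible summand $V$ with infinite monodromy, and let $\bar V\subseteq\bar H$ be its isomorphic image.

Let $\cZ$ be the centre of the algebra of flat rational endomorphisms of $\bar H$. It has type $(0,0)$, so it lies in $\End(J)\otimes\Q$ by \cite[4.4.3]{De2}. The isotypic components of $\bar H$ are the eigenbundles $\bar H_\sigma$, for the homomorphisms $\sigma:\cZ\to\Qb$. Fix $\sigma$ with $\bar V\subseteq\bar H_\sigma$.

The sum of the $\bar H_\tau$ over the Galois conjugates $\tau$ of $\sigma$ is a rational subvariation. If $\theta$ vanished on it, its Hodge decomposition would be flat. Its monodromy would then preserve a lattice and a definite Hermitian form, and so would be finite. This is impossible, since the sum contains $\bar V$. Hence $\theta$ is nonzero on $\bar H_\tau$ for some conjugate $\tau$.

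Take $L$ Galois over $\Q$ and large enough, and choose $\gamma\in\operatorname{Gal}(L/\Q)$ with $\gamma\tau=\sigma$. By Chebotarev's theorem, infinitely many primes $\fp$ have Frobenius element $\gamma$. Let $\fp$ be a large one. For $z\in\cZ\cap\End(J)$ we have $\tau(z)^p\equiv\sigma(z)$ modulo $\fp$. So Frobenius pullback turns $\tau$-eigenbundles into $\sigma$-eigenbundles. The isomorphisms in Theorem~\ref{katz} commute with $\End(J)$, and it follows that $\psi$ is nonzero on $\bar H_\sigma$.

In characteristic zero, $\bar H_\sigma$ is a direct sum of copies of $\bar V$ as a bundle with connection, and this decomposition spreads out. Thus $\psi_\partial(\bar V)\ne0$ for some $\partial$. Now work over the function field $K$ of $S_\fp$. Since $\psi_\partial(\bar V)\subseteq\bar V\cap\bar P$, we get $\bar V\cap\bar P\ne0$.

Let $P\subseteq H^1$ be the span of $\varphi(\cE^1)$. It contains $\Gamma$, because $E^{[1]}$ is \'etale over $S$. By \eqref{graph}, it is therefore the full preimage of $\bar P$. Hence $V\cap P\ne0$.

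By Lemma~\ref{phi}, $\varphi$ identifies $F^*\cE^1_K$, with its canonical connection, with $P$. The subspace $V\cap P$ is stable under $\nabla$. By Cartier descent \cite[Theorem 5.1]{Ka70}, it is spanned by vectors $\varphi(\alpha)$. So there is a nonzero $\alpha\in\cE^1_K$ with $\varphi(\alpha)\in V\subseteq\Fil^1$, which means that $F(\alpha)=0$.

Thus $F$ fails to be injective at the generic point of $S_\fp$. By openness it fails at every point, and Proposition~\ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{codimtwo}]
Here $H^i/\Fil^1=0$ for $i\ge2$, so Proposition~\ref{criterion} involves only $\cE^1$. If $U(H^1)=0$, the proof of Theorem~\ref{main}(2) shows that $X$ has open F-injective type.

Suppose that $U(H^1)\ne0$. If its monodromy were finite, then on a finite \'etale cover of $S$ the local system $\bar H$ would have nonzero invariants. By the theorem of the fixed part, $J$ would have an isotrivial factor. So the monodromy is infinite, and Proposition~\ref{converse} applies.
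\end{proof}

\section{Examples}\label{examples}

Enescu \cite[Question 4.1]{En} asked whether F-injectivity survives a purely inseparable extension of a coefficient field. He answered this negatively and left open the case of normal rings, for which counterexamples are now known \cite{QSS,DPS}. We show that a single normal ring over $\Q$ gives counterexamples for most primes.

Fix $N\ge3$. Let $\delta(t)$ be the discriminant of $g=x^{N+1}+x+t$ with respect to $x$, and let $S=\Spec\Q[t,1/\delta]$. Let $C\to S$ be the family of smooth plane curves
\[
y^Nz=x^{N+1}+xz^N+tz^{N+1}.
\]
Let $R$ be the $(N-1)$st Veronese subring of its homogeneous coordinate ring, and let $X=\Spec R$.

Then $X$ is a normal Cohen--Macaulay threefold. Blowing up the vertex $S$ shows that it is equisingular, with $E=C$. The canonical bundle of a fibre of $C$ is $\cO(N-2)$. Hence
\[
R^1\pi_*\cO_Y=\bigoplus_{n\ge0}R^1\pi_*\cO_C(n(N-1))=\cE^1,
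\]
and $X$ is Du Bois. We write $\cE=\cE^1$.

\begin{Lem}\label{cyclic}
For this family, $U(H^1)=0$.
\end{Lem}

\begin{proof}
Poincar\'e duality identifies $\cE^\vee\subseteq (H^1)^\vee$ with $\Fil^1\subseteq H^1$. By the proof of Lemma~\ref{gen}, it suffices to show that the regular $1$-forms generate $H^1$ under $\nabla=\nabla_{\partial/\partial t}$. We work over $\Qb(t)$.

The regular forms have the basis $x^k\,dx/y^j$, where $0\le k<j\le N-1$. The group $\mu_N$ acts on $y$, and it has no invariants in $H^1$. Moreover, $H^1$ injects into the cohomology of the affine curve $y^N=g$, $y\neq0$. So it is enough to show, for $1\le j\le N-1$, that $dx/y^j$ generates the corresponding eigenspace of the cohomology of this affine curve.

Put $r=N+1$ and $s=j/N$, and write $y^{-j}=g^{-s}$. Let $w_{k,n}$ be the class of $x^kg^{-s-n}dx$. Then $\nabla w_{k,n}=-(s+n)w_{k,n+1}$. Multiply the identity
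\[
rg-xg'=(r-1)x+rt
\]
by $x^kg^{-s-n-1}dx$ and integrate by parts. This gives
\[
(r-1)\,w_{k+1,n+1}=\Big(r-\frac{k+1}{s+n}\Big)w_{k,n}-rt\,w_{k,n+1}.
\]
By induction on $k$, the $\nabla$-span of $w_{0,0}$ contains $w_{k,n}$ whenever $n\ge k$.

It remains to check that the classes $w_{k,r-2}$ with $0\le k\le r-2$ span the eigenspace. Put $b=s+r-2$. Since $g$ and $g'$ are coprime, integration by parts reduces every class to the form $h(x)g^{-b}dx$ with $h$ a polynomial. For $l\ge0$, the exact form $d(x^lg^{1-b})$ has this shape, with $h$ of degree $l+r-1$. Indeed, its leading coefficient $l+r(1-b)$ is nonzero because $rs\notin\Z$. So we may reduce to $\deg h\le r-2$.
\end{proof}

\begin{Prop}
For all sufficiently large primes $p$, the threefold $X_p$ is F-injective. If in addition $p\not\equiv1\pmod N$, then the following hold.
\begin{enumerate}
\item No geometric fibre of $C_p\to S_p$ is ordinary.
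\item Let $B$ be the local ring of $X_p$ at the generic point of $S_p$, with coefficient field $K=\F_p(t)$. Then $B$ is a normal F-injective ring of dimension two, and $B\otimes_KK^{1/p}$ is normal but not F-injective.
\item If $N$ is prime and $p$ generates $(\Z/N)^\times$, then the stable part of $H^2_\fm(B)$ has dimension $N-1$. It lies in an $F$-invariant subspace of the socle of dimension $N(N-1)/2$.
\item Over $\overline{\F}_p$, no Cartier divisor meeting $S_p$ transversally at some point is F-injective. In particular, for every locally closed projective embedding of $X_p$, a general hyperplane section is not F-injective.
\item Over $\overline{\F}_p$, the top local cohomology module at each closed point of $S_p$ has infinitely many $F$-invariant submodules.
\end{enumerate}
\end{Prop}

\begin{proof}
The first assertion follows from Lemma~\ref{cyclic} and Theorem~\ref{codimtwo}; only the implication proved in Theorem~\ref{main}(2) is needed.

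(1) The action of $\mu_N$ gives a grading $\cE=\bigoplus_{j=1}^{N-1}\cE_j$. Here $\cE_j$ is dual to the span of the forms $x^kdx/y^j$, and so has rank $j$. Frobenius maps $\cE_j$ to $\cE_{pj}$, with indices taken modulo $N$. If $p\not\equiv1$, the index $j$ with $pj\equiv1$ is at least $2$. So the linearization $F^*\cE_j\to\cE_1$ has a kernel on every fibre.

(2) Both rings are localizations of section rings of smooth curves, and so they are normal. The ring $B$ is F-injective because $X_p$ is. The degree zero part of $H^2_\fm(B)$ is $\cE_K$. By (1), there are linearly independent $\alpha_i\in\cE_K$ and a nontrivial relation $\sum a_iF(\alpha_i)=0$ with $a_i\in K$. Then $\sum a_i^{1/p}\alpha_i$ is a nonzero class over $K^{1/p}$ which is killed by Frobenius.

(3) The module $H^2_\fm(B)$ vanishes in positive degrees, and $F$ multiplies degrees by $p$. So $\cE_K$ is an $F$-invariant subspace of the socle, and it contains the stable part. Its dimension is $\sum j=N(N-1)/2$. For $e\ge N-1$, the restriction of $F^e$ to each $\cE_j$ factors through $\cE_1$. Its image therefore spans a space of dimension at most one, and this space is nonzero because $F$ is injective. Thus the span of $F^e(\cE_K)$ has dimension $N-1$ for all $e\geq N-1$.

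(4) Let $x\in S_p$ be a closed point, and let $h\in\cO_{X_p,x}$ restrict to a local parameter on $S_p$. Let $Y'$ be the zero scheme of $h$ on $Y\times_X\Spec\cO_{X_p,x}$. It meets $E$ transversally along $C_x$. So it is a resolution of the Cohen--Macaulay ring $B'=\cO_{X_p,x}/(h)$, and its exceptional curve $C_x$ has conormal bundle $\cO(N-1)$.

The theorem on formal functions gives $H^1(Y',\cO)=H^1(C_x,\cO)$. Since the normal bundle is negative, we have $H^1_{C_x}(Y',\cO)=0$. Hence $H^1(C_x,\cO)$ embeds in $H^2_\fm(B')$, compatibly with Frobenius. By (1), $B'$ is not F-injective. Finally, a general hyperplane meets the curve $S_p$, and does so transversally.

(5) Let $\fn$ be the maximal ideal of a closed point of $S_p$, and let $\fm=\fn+R_+$. Then $H^3_\fm(R)=H^1_\fn(H^2_{R_+}(R))$. Its degree zero part $H^1_\fn(\cE)$ is an $F$-invariant submodule killed by $R_+$.

Let $\cE'\subseteq\cE$ be the saturation of the span of $F(\cE)$. By (1), $\cE/\cE'$ is a nonzero vector bundle. Frobenius maps $H^1_\fn(\cE)$ into $H^1_\fn(\cE')$, so every submodule lying between these two is $F$-invariant. The quotient $H^1_\fn(\cE/\cE')$ has infinite length, and so there are infinitely many such submodules.
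\end{proof}

\begin{Rem}
The mechanism can be seen by hand for $N=3$ and $p=5$. Let $\alpha_1,\alpha_2,\beta$ be the basis of $\cE$ dual to $dx/y^2$, $x\,dx/y^2$, $dx/y$. The coefficients of $x^4$ and $x^9$ in $g^3$ give
\[
F(\alpha_1)=3t^2\beta,\qquad F(\alpha_2)=3\beta .
\]
The Hasse--Witt matrix is singular for every value of $t$. Nevertheless, $F$ is injective on the span of $\alpha_1$ and $\alpha_2$ over $\F_5(t)$, because $t^2$ is not a fifth power.
\end{Rem}

\end{document}
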